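\documentclass[10pt,tightenlines,pre,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}
\title{Entropy, freezing and transients of large complex relevant components of Boolean networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A loop of $n$ Boolean nodes with $e$ additional random links is a basic model of a strongly connected regulatory module. Its basin entropy, freezing probability and transient time have been studied by simulation for $n\le18$. We prove asymptotic results for all three quantities in the same ensemble. The average entropy is of order $n$ at every fixed excess $e$, and at least $cn/e^{2}$ for $2\le e\le n/280$. We determine its leading term for critical components of excess one and for fully connected components. The freezing probability is not monotone in $e$, in contrast to the trend in small components. The average transient time is asymptotic to $(n/10)\log_2n$ for $e=1$, but equals $2^{n-o(n)}$ for $8\le e=o(n)$.
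\end{abstract}
\maketitle

\section{Introduction}

Random Boolean networks were introduced by Kauffman as models of gene regulation \cite{Kauffman}. Depending on how perturbations spread, an ensemble of such networks is ordered, critical or chaotic \cite{DP}. The attractors of a network are determined by its relevant nodes, which form separate components \cite{BP}. In large critical networks most of these are simple loops, and a few are complex components with intersecting loops \cite{MD}.

Krawitz and Shmulevich proposed the basin entropy as a measure of how much information about the initial state is retained by the attractor \cite{KS1}. In \cite{KS2} they simulated random complex components of up to $18$ nodes as a function of the excess $e$, the number of links added to a loop. The average entropy fell below $1$ by $e=10$ at every size studied. The probability of freezing rose with $e$, and the average transient time declined after a peak at $e=2$ or $3$.

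Analytical work on the entropy has concentrated on simple loops. Liu et al.\ determined it up to an additive constant for all critical one-input networks, and named components with several relevant inputs per node as an open problem \cite{Liu}. For excess one, the numbers and lengths of attractors were studied by Kaufman and Drossel \cite{KD} and by Demongeot, Noual, Sen\'e and coworkers \cite{Noual,Demongeot}. These counts do not determine the sizes of the basins.

In this work we analyze the ensemble of \cite{KS2} for large $n$. We first obtain the entropy per node of critical components of excess one. We then show that the average entropy is extensive at every fixed excess, because a motif with two additional links stores information whatever the rest of the network does. At the maximal excess it is asymptotic to $(\ln n)/(4n)$. Next we prove that the freezing probability is bounded away from zero for fixed $e\ge2$, tends to zero for $n\ll e\ll n^2$, and tends to $\exp(-1)$ at the maximal excess. Finally, we show that eight additional links give the average transient time the largest possible exponential growth rate.

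\section{Boolean networks}

A Boolean network is a map $\mathbf F=(f_1,\dots,f_n)$ of $\{0,1\}^n$ to itself, with dynamics $\mathbf x(t+1)=\mathbf F(\mathbf x(t))$. Its cycles are the attractors. The weight $w_\rho$ of an attractor $\rho$ is the fraction of states that flow into it, and the basin entropy is
\begin{equation}
h=-\sum_\rho w_\rho\ln w_\rho .
\end{equation}
The transient time $\chi(\mathbf x)$ is the number of steps from $\mathbf x$ to its attractor. A network is \emph{frozen} if it has only one attractor and this is a fixed point.

Initial states are always uniformly distributed. We write $H$ for Shannon entropy and $H_{\rm b}$ for the binary entropy function. Products, $+$, $\oplus$ and a bar denote AND, OR, parity and negation. Since $\mathbf F^t(\mathbf x)$ determines the attractor,
\begin{equation}\label{basic}
-\ln\max_\rho w_\rho\le h\le H(\mathbf F^t(\mathbf x))\le n\ln2 .
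\end{equation}
If $\mathbf F^t(\mathbf x)$ always lies on an attractor of length at most $l$, then also
\begin{equation}\label{phase}
h\ge H(\mathbf F^t(\mathbf x))-\ln l .
\end{equation}

\section{Random complex relevant components}

Following \cite{KS2}, we start from the loop with arrows $i-1\to i$ modulo $n$. We add $e$ arrows, called \emph{chords}, drawn uniformly without replacement from the other $N=n(n-1)$ ordered pairs. Self-arrows are allowed. A node with one input copies or negates it with equal probability.

A node with $k\ge2$ inputs is a \emph{gate}. The entries of its truth table are independently $1$ with probability $p_k\le1/2$, where
\begin{equation}
2kp_k(1-p_k)=1 ,
\end{equation}
and the table is redrawn until no input is fictitious. For $k=2$ this gives ten equally likely functions. Eight are canalizing, with average sensitivity $1$, and two are parity functions, with sensitivity $2$.

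Brackets $\langle\cdot\rangle$ denote the average over this ensemble and over initial states, and $\Phi(n,e)$ is the probability of being frozen. In \cite{KS2}, components with $h=0$ are left out of the average entropy. This can only raise it, so our lower bounds hold with either convention.

Before redrawing, a table has a fictitious input with probability at most
\begin{equation}\label{reject}
k(1-1/k)^{2^{k-1}}=o(1/k).
\end{equation}
The acceptance probability is therefore bounded away from zero uniformly in $k$. For distinct arguments $\mathbf y,\mathbf y'$ of a node with $k$ inputs it follows that
\begin{equation}\label{differ}
\Pr\big(f(\mathbf y)\ne f(\mathbf y')\big)\le C/k,\qquad
k\Pr\big(f(\mathbf y)\ne f(\mathbf y')\big)\to1\quad(k\to\infty).
\end{equation}
Here and below $C$ denotes an absolute constant.

Exchanging the values $0$ and $1$ at a node does not affect entropy, freezing or transient times. We may thus make this exchange at each node independently with probability $1/2$, which amounts to using the bias $p_k$ or $1-p_k$ with equal probability. In this \emph{symmetrized} ensemble the law of each function is invariant under negation of its inputs and its output. For $e\ge1$, further exchanges along the loop turn every one-input node into a copy and leave the joint law of the gates unchanged. We use this normal form whenever we describe specific components.

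\section{Entropy of relevant components}

\subsection{Excess one}

A single chord closes a second loop, whose length $m$ is uniform on $\{1,\dots,n-1\}$. The state at time $t$ is the window $y(t),\dots,y(t+n-1)$ of a sequence with
\begin{equation}\label{rec}
y(t)=f\big(y(t-n),y(t-m)\big),\qquad t\ge n .
\end{equation}
Up to negation of all nodes, $f$ is a parity function or one of
\[
f_A(u,v)=uv,\quad f_B(u,v)=u\bar v,\quad f_C(u,v)=\bar uv,\quad f_D(u,v)=\bar u\bar v .
\]
Each of these five cases has probability $1/5$. The component is exactly critical, with average sensitivity $1$, in the four canalizing cases. Put $g=\gcd(n,m)$.

For $f_A$, induction on $t$ gives
\begin{equation}\label{and}
y(t)=\prod_{j=0}^{J(t)}y\big((t-jm)\bmod n\big),\qquad
J(t)=\max\Big\{0,\Big\lfloor\frac{t-n}{m}\Big\rfloor+1\Big\}.
\end{equation}
Each residue class modulo $g$ thus becomes zero unless it initially contains only ones, and $h\le g\ln2$. For the other three rules the periods are known \cite{KD,Noual}. We also need to know when periodicity sets in.

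\begin{lemma}\label{settle}
For $f_B$, $f_C$ and $f_D$, the state $\mathbf F^{2n}(\mathbf x)$ lies on an attractor whose length divides $n$, $m$ and $n+m$, respectively.
\end{lemma}

\begin{proof}
For $f_B$, $y(t)=0$ implies $y(t+n)=0$. If $y(t)=1$ and $t\ge n$, then $y(t-m)=0$, so $y(t+n-m)=0$ and $y(t+n)=1$.

For $f_C$, $y(t)=0$ implies $y(t+m)=0$ when $t\ge n-m$. If $y(t)=1$ and $t\ge2n-m$, then $y(t-n)=0$, so $y(t-n+m)=0$ and $y(t+m)=1$.

For $f_D$, if $y(t)=1$ and $t\ge n$, then $y(t+m)=y(t+n)=0$, so $y(t+n+m)=1$. If $y(t)=0$ and $t\ge2n$, then $y(t-m)$ or $y(t-n)$ is $1$. This $1$ recurs $n+m$ steps later and forces $y(t+n+m)=0$.
\end{proof}

We describe the first $2n$ steps by an array with three rows. Given $\alpha\in(0,1)$ and $\theta\in[0,1)$, let $X^0_j$, $j\in\mathbb Z$, be independent fair bits, and set
\begin{equation}\label{array}
\epsilon_j=\lfloor\theta+j\alpha\rfloor-\lfloor\theta+(j-1)\alpha\rfloor,\qquad
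X^r_j=f\big(X^{r-1}_j,X^{r-\epsilon_j}_{j-1}\big),\quad r=1,2 .
\end{equation}
Among any $\lceil1/\alpha\rceil$ consecutive $\epsilon_j$ at least one is $1$. Hence the array is well defined, and $X^2_j$ depends only on $X^0_{j-R},\dots,X^0_j$, where $R=2\lceil1/\alpha\rceil$. Put $\eta_A=0$, and for the other three rules put
\begin{equation}
S_k(\alpha)=\int_0^1H(X^2_1,\dots,X^2_k)\,d\theta,\qquad
\eta(\alpha)=\lim_{k\to\infty}S_k(\alpha)/k .
\end{equation}

\begin{theorem}\label{one}
The limits $\eta_B,\eta_C,\eta_D$ exist, are continuous and positive on $(0,1)$, and satisfy
\begin{equation}\label{rate}
0\le S_k(\alpha)-k\eta(\alpha)\le R\ln2\qquad\text{for all }k\ge1 .
\end{equation}
Every critical component of excess one has
\begin{equation}\label{each}
|h-n\eta(m/n)|\le4g\lceil n/m\rceil\ln2+\ln(2n).
\end{equation}
The average entropy of these components is $\kappa n+o(n)$, where
\[
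\kappa=\frac14\int_0^1(\eta_B+\eta_C+\eta_D)\,d\alpha>0 .
\]
\end{theorem}

\begin{proof}
For fixed $\theta$, two adjacent blocks of the row $X^2$ are independent given the $R$ bits of $X^0$ that they share. A shift of $j$ rotates $\theta$, so
\[
S_k+S_l-R\ln2\le S_{k+l}\le S_k+S_l .
\]
This gives the limit and (\ref{rate}). The integrand of $S_k$ depends only on a finite word of the $\epsilon_j$, and the measure of the set of $\theta$ producing each word is continuous in $\alpha$. Thus $S_k$ is continuous, and so is the locally uniform limit $\eta$.

Now let $\alpha=m/n$, $i=\lfloor n\theta\rfloor$ and $i_j=(i+jm)\bmod n$. Then $\epsilon_j=1$ exactly when $i_j<m$, and $X^r_j=y(rn+i_j)$ satisfies (\ref{array}). The only difference is that the initial row is periodic, with $k=n/g$ independent bits per period. The outputs $X^2_{R+1},\dots,X^2_k$ have the same joint law in both arrays. The two entropies of $(X^2_1,\dots,X^2_k)$ therefore differ by at most $R\ln2$, which is also true if $k\le R$.

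The $g$ residue classes evolve independently, and their rows $X^2$ together form $\mathbf F^{2n}(\mathbf x)$. Averaging over $\theta$ gives
\[
|H(\mathbf F^{2n}(\mathbf x))-gS_k|\le gR\ln2 .
\]
With (\ref{basic}), (\ref{phase}), (\ref{rate}) and Lemma~\ref{settle}, this proves (\ref{each}). For $f_A$ it follows from $h\le g\ln2$.

To prove positivity, take $m/n$ in lowest terms with $m\ge2$. Equation (\ref{rec}) has a nonconstant periodic solution: the indicator of $n\mathbb Z$ for $f_B$, that of $m\mathbb Z$ for $f_C$, and any periodic solution for $f_D$. Its time shifts show that every $X^2_j$ is a nonconstant function of its $R+1$ bits. Outputs spaced $R+1$ apart are independent, so
\[
\eta(\alpha)\ge H_{\rm b}(2^{-R-1})/(R+1).
\]
These rationals are dense and $R$ is locally bounded, so $\eta>0$ everywhere by continuity.

Finally, $\sum_{m<n}\gcd(n,m)/m\le\tau(n)(1+\ln n)$, where $\tau(n)\le2\sqrt n$ is the number of divisors of $n$. The error in (\ref{each}) thus has average $o(n)$. The main term is a Riemann sum of a bounded continuous function.
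\end{proof}

By (\ref{rate}), the densities can be computed to any prescribed accuracy. The entropy differs in general from the logarithm of the number of attractors. For $f_B$ and $m=1$, the bits $y(n),\dots,y(2n-2)$ form a Markov chain in which a $1$ is followed by $0$ and a $0$ by a fair bit. Hence $h=\frac23n\ln2+O(\ln n)\approx0.462n$, whereas the number of attractors grows as $\exp(0.481\ldots n)$ up to a polynomial factor \cite{KD}.

\subsection{Arbitrary excess}

For higher excess we bound the weights without following the dynamics of the whole component. Fix an integer $\ell\ge20$. A \emph{memory cell} consists of consecutive loop nodes $v_0,\dots,v_{\delta+b-1}$, of which only $v_0$ and $v_\delta$ are gates, with the following properties for some $1\le a\le\delta\le\ell$ and $5\ell<b\le6\ell$.
\begin{enumerate}
\item The gate $v_0$ has one chord, from $v_{a-1}$. For some $\sigma\in\{0,1\}$, the value $\sigma$ on this chord forces the output $\sigma$.
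\item The gate $v_\delta$ has one chord, from $v_{\delta+b-1}$, and computes a parity function.
\end{enumerate}
Arbitrary chords may leave the cell. The first gate closes a self-freezing loop in the sense of Paul, Kaufman and Drossel \cite{PKD}. This loop need not freeze completely, and its input may depend on the contents of the second loop. However, each value circulating in it can change only once.

\begin{lemma}\label{cell}
In a component with $G$ memory cells, every attractor has weight at most $\exp(-G\ell/4)$.
\end{lemma}

\begin{proof}
Consider one cell. Let $u(t)$ and $y(t)$ be the states of $v_0$ and $v_\delta$. Extend them to negative times by letting $u(-j)$, $j<\delta$, and $y(-j)$, $j<b$, be the initial states of $v_j$ and $v_{\delta+j}$. For $t\ge1$,
\[
u(t-a)=\sigma\ \Rightarrow\ u(t)=\sigma,\qquad
y(t)=y(t-b)\oplus u(t-\delta)\oplus\text{const}.
\]
The difference $z(t)=y(t)\oplus y(t-a)$ therefore satisfies
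\[
z(t)\oplus z(t-b)=u(t-\delta)\oplus u(t-\delta-a),\qquad t\ge a+1 .
\]
The right side is nonzero at most $\delta-a$ times for $t\le\delta$. For $t>\delta$ it is nonzero at most once in each residue class modulo $a$. It is thus nonzero at most $\delta\le\ell$ times along the entire trajectory.

It follows that $z$ eventually coincides with a sequence of period $b$, and that this periodic sequence differs from the initial word $(z(t))_{a-b<t\le0}$ in at most $\ell$ places. The attractor determines the periodic sequence up to $b$ shifts. The initial word consists of $b-a\ge4\ell$ independent fair bits, since each successive bit involves a new initial value of $y$. A state can therefore flow into a given attractor only if its restriction to the cell lies in a set of probability at most
\[
b\Pr\big(\mathrm{Bin}(4\ell,\tfrac12)\le\ell\big)\le6\ell\exp(-\ell/2)\le\exp(-\ell/4).
\]
Here we used Hoeffding's inequality \cite{Hoeffding} and $\ell\ge20$.

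A cell consists of a canalizing gate, the parity gate following it, and one-input nodes attached to these along the loop. Either gate determines the cell, so distinct cells are disjoint. The $G$ conditions are thus independent.
\end{proof}

\begin{theorem}\label{ext}
There are absolute constants $c,C>0$ such that
\[
\langle h\rangle\ge\frac{cn}{e^2}\quad\text{for }2\le e\le\frac n{280},\qquad
\langle h\rangle\le\frac{Cn^2}{e}\ln\frac en\quad\text{for }e\ge2n .
\]
In particular, $\langle h\rangle=\Theta(n)$ for every fixed $e\ge1$, and $\langle h\rangle=o(n)$ if $e/n\to\infty$.
\end{theorem}

\begin{proof}
For the lower bound take $\ell=\lfloor n/(14e)\rfloor$, so that $\ell\ge20$ and $\ell\ge n/(15e)$. There are at least $n\ell^3/2$ choices of $(v_0,a,\delta,b)$. The two required chords are present with probability
\[
\frac{e(e-1)}{N(N-1)}\ge\frac{e^2}{2n^4}.
\]
Given this, some other chord ends in the cell with probability at most $7\ell e/n\le1/2$. The two gates have suitable functions with probability $\frac4{10}\cdot\frac2{10}$. Hence $\langle G\rangle\ge\ell^3e^2/(100n^3)$, and Lemma~\ref{cell} with (\ref{basic}) gives
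\[
\langle h\rangle\ge\frac{\ell^4e^2}{400n^3}\ge\frac{n}{400\cdot15^4e^2}.
\]
The claim for $e=1$ follows from Theorem~\ref{one}.

For the upper bound, let $k_i$ be the indegree of node $i$. Since $k_i-1$ is hypergeometric,
\[
\Big\langle\frac1{k_i}\Big\rangle
=\frac1n\binom Ne^{-1}\sum_{j\ge0}\binom n{j+1}\binom{N-n+1}{e-j}
\le\frac{N+1}{n(e+1)}\le\frac ne .
\]
In the unsymmetrized ensemble, the expected fraction of ones in a table with $k$ inputs is at most $C/k$. By (\ref{basic}) with $t=1$, subadditivity and concavity, $\langle h\rangle\le nH_{\rm b}(\min\{1/2,Cn/e\})$, which implies the stated bound.
\end{proof}

\subsection{Maximal excess}\label{full}

For $e=N$ every node reads the whole state. By (\ref{reject}), the probability that any table is redrawn is $o(4^{-n})$. Since $h\le n\ln2$ and $\chi<2^n$, we may ignore redrawing. The images $\mathbf F(\mathbf x)$ are then independent, with a common law $\pi$ under which the coordinates are independently $1$ with probability $p=p_n=1/(2n)+O(n^{-2})$. This is a nonuniform version \cite{Pitman} of the random map model \cite{DF}.

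\begin{theorem}\label{complete}
For $e=n(n-1)$,
\[
\langle h\rangle=\frac{\ln n}{4n}+O(1/n).
\]
\end{theorem}

\begin{proof}
Put $a=\pi(\mathbf0)=(1-p)^n\to\exp(-1/2)$ and
\[
\beta=\sum_{\mathbf x\ne\mathbf0}\pi(\mathbf x)^2
=a^2\Big[\Big(1+\frac{p^2}{(1-p)^2}\Big)^n-1\Big]
=\frac{a^2}{4n}+O(n^{-2}).
\]
Let $W$ be the total weight of the basins not containing $\mathbf0$.

We generate two trajectories by reading the images of unvisited states from two independent sequences of $\pi$-samples, each stopped at its first $\mathbf0$. Call a pair of equal nonzero samples a coincidence. The lengths of the sequences are geometric, and $\pi(\mathbf x)\le p$ for $\mathbf x\ne\mathbf0$. Hence the expected number of pairs of distinct coincidences is $O(n^{-2})$. Equalities involving a uniform initial state have probability $O(2^{-n})$. The expected number of coincidences within the first sequence is
\[
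\sum_{j\ge2}(j-1)(1-a)^{j-2}\beta=\beta/a^2 .
\]
A trajectory from a uniform state thus closes a cycle before reaching $\mathbf0$ with probability $1/(4n)+O(n^{-2})$.

This event is necessary for the state to lie outside the basin of $\mathbf0$. It is also sufficient, unless the trajectory from $\mathbf0$ meets the first one before returning to $\mathbf0$, which requires a second coincidence. Two coincidences are likewise required for two independent states both to lie outside that basin. Therefore
\[
\langle W\rangle=\frac1{4n}+O(n^{-2}),\qquad\langle W^2\rangle=O(n^{-2}).
\]
The number $Q$ of cycles avoiding $\mathbf0$ satisfies $\langle Q\rangle\le\sum_{l\ge1}(1-a)^l/l=O(1)$, and
\[
W\ln(1/W)\le h\le W\ln(1/W)+W+W\ln(1+Q).
\]
Since $\ln(1+Q)\le\sqrt Q$, the last two terms have average $O(1/n)$ by the Cauchy--Schwarz inequality. Jensen's inequality, applied to the law of $W$ and to its size-biased law, gives
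\[
\langle W\rangle\ln\frac{\langle W\rangle}{\langle W^2\rangle}
\le\langle W\ln(1/W)\rangle\le\langle W\rangle\ln\frac1{\langle W\rangle},
\]
and the theorem follows.
\end{proof}

\section{Freezing of relevant components}

\begin{theorem}\label{freeze}
Let $n\to\infty$.
\begin{enumerate}
\item[(a)] For every fixed $e\ge2$, $\liminf\Phi(n,e)>0$.
\item[(b)] If $e/n\to\infty$ and $e/n^2\to0$, then $\Phi(n,e)\to0$.
\item[(c)] $\Phi(n,n(n-1))=(1-1/n)^n+o(4^{-n})\to\exp(-1)$.
\end{enumerate}
Consequently $\Phi(n,e)$ is not monotone in $e$ for any sufficiently large $n$.
\end{theorem}

\begin{proof}
(a) Number the nodes $1,\dots,n$ and put $o=\lfloor n/2\rfloor$. With probability tending to $4^{-e}$, the chords $s_j\to v_j$ have distinct heads and satisfy $v_j\le o<s_j<n$. Given the heads, the lengths $m_j=s_j-v_j+1$ are independent and uniform on intervals of length $n/2+O(1)$ in $[1,n]$. By M\"obius inversion, $\gcd(m_1,m_2)=1$ with probability tending to $6/\pi^2$. With probability $10^{-e}$ all gates compute AND, except that the first one also negates its loop input.

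On any attractor, the state of node $o$ then obeys
\[
y(t)=\overline{y(t-n)}\prod_{j=1}^e y(t-m_j).
\]
A single $1$ would propagate backwards in steps of $m_1$ and $m_2$. By periodicity it would force $y\equiv1$, which violates the equation. Hence $y\equiv0$. All other nodes are functions of earlier values of $y$, so the component is frozen.

(b) By Chebyshev's and Hoeffding's inequalities, with probability tending to one all but $o(n)$ nodes have $k_i\ge e/(2n)$, and $\max_ik_i\le1+e/n+n^{2/3}=o(n)$. Condition on such indegrees. The input sets and functions of different nodes are then independent.

We use the symmetrized ensemble, in which each state is fixed with probability $2^{-n}$, as in \cite{KD}. A frozen network has exactly one fixed point, so by symmetry
\[
\Pr(\text{frozen})=2^n\Pr\big(\text{frozen},\ \mathbf F(\mathbf0)=\mathbf0\big)
=\Pr\big(\text{frozen}\mid\mathbf F(\mathbf0)=\mathbf0\big).
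\]
This last conditioning preserves independence, the law of the input sets and (\ref{differ}). It suffices to show that under it a second fixed point exists with probability tending to one.

Fix $M$. Call a set $U$ of at most $2M$ nodes \emph{admissible} if it contains no two loop neighbors and $k_j,k_{j+1}\ge e/(2n)$ for all $j\in U$. Let $f_i^U$ be $f_i$ with all variables outside $U$ set to $0$. Put $\lambda_i=(k_i-1)q_i$, where $q_i$ is the probability that $f_i=1$ when exactly one specified input is $1$. By (\ref{differ}), the $\lambda_i$ are bounded and tend to $1$ when $k_i\ge e/(2n)$. Thus $\sum_i\lambda_i=n+o(n)$.

Let $U$ be admissible and $i-1\notin U$. Node $i$ has two or more inputs in $U$ with probability $O(k_i^2/n^2)$. Given this, $f_i^U\not\equiv0$ with probability $O(1/k_i)$. The product is $o(1/n)$. Hence, uniformly in $i$ and $j\in U$,
\begin{equation}\label{local}
\Pr(f_i^U=x_j)=\frac{\lambda_i+o(1)}n,\qquad
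\Pr(f_i^U\text{ is neither }0\text{ nor a variable})=o(1/n).
\end{equation}
For the boundedly many $i$ with $i-1\in U$, we have $\Pr(f_i^U\not\equiv0)=O(1/k_i)=o(1)$.

Consider pairs $(D,\psi)$, where $D$ is admissible, $1\le|D|\le M$, and $\psi:D\to D$ is a map with connected graph. Call such a pair \emph{realized} if
\[
f_i^D=x_{\psi(i)}\quad(i\in D),\qquad f_i^D\equiv0\quad(i\notin D).
\]
The indicator vector of $D$ is then a second fixed point. By (\ref{local}), a pair with $|D|=d$ is realized with probability $(1+o(1))n^{-d}\exp(-d)$. There are $(1+o(1))n^d/d!$ admissible sets of size $d$, each carrying $(d-1)!\sum_{j<d}d^j/j!$ connected maps \cite{Katz}. The number $Y$ of realized pairs therefore has mean tending to
\[
\mu_M=\sum_{d=1}^M\frac1d\Pr\big(\mathrm{Poisson}(d)<d\big).
\]
The probabilities in this sum tend to $1/2$, so $\mu_M\to\infty$ as $M\to\infty$.

For the second moment take distinct pairs $(D,\psi)$ and $(D',\psi')$, and put $U=D\cup D'$. Both are realized with probability $O(n^{-|U|})$, because each node of $U$ contributes a factor $O(1/n)$. The $O(n^{|U|-1})$ choices with inadmissible $U$ thus contribute $o(1)$. For admissible $U$ there are three cases.
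\begin{itemize}
\item If $D\cap D'=\emptyset$, the joint probability is at most $(1+o(1))n^{-|U|}\exp(-|U|)$. Indeed, for $i\notin U$ the function $f_i^U$ may not be any of the $|U|$ variables.
\item If $\psi(i)\ne\psi'(i)$ for some $i\in D\cap D'$, then $f_i^U$ is neither $0$ nor a variable. The joint probability is $o(n^{-|U|})$.
\item If $\psi=\psi'$ on $D\cap D'\ne\emptyset$, the pairs cannot both be realized. Otherwise $D\cap D'$ is closed under $\psi$. It is also closed under preimages, since $i\in D$ and $\psi(i)\in D'$ imply $f_i^{D'}\not\equiv0$ and hence $i\in D'$. Connectedness gives $D\subseteq D'$, and by symmetry the pairs are equal.
\end{itemize}
The mean of $Y(Y-1)$ is thus at most $\mu_M^2+o(1)$. Chebyshev's inequality gives $\limsup\Pr(Y=0)\le1/\mu_M$, and we let $M\to\infty$.

(c) We use the independent images of Sec.~\ref{full}. The network is frozen at $\mathbf x$ exactly when $\mathbf F(\mathbf x)=\mathbf x$ and the other transitions form a tree directed towards $\mathbf x$. Cayley's multinomial formula states that the products $\prod_{\mathbf y\ne\mathbf x}\pi(\mathrm{parent}(\mathbf y))$, summed over these trees, give $\pi(\mathbf x)$ \cite{Pitman}. Without redrawing, the freezing probability is therefore
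\[
\sum_{\mathbf x}\pi(\mathbf x)^2=\big(1-2p(1-p)\big)^n=(1-1/n)^n .
\]
\end{proof}

\section{Transient time of relevant components}

\begin{theorem}\label{trans}
Let $n\to\infty$.
\begin{enumerate}
\item[(a)] For $e=1$, $\langle\chi\rangle=(\frac1{10}+o(1))\,n\log_2n$.
\item[(b)] For $8\le e=o(n)$, $\langle\chi\rangle=2^{n-o(n)}$.
\item[(c)] For $e=n(n-1)$, $\langle\chi\rangle\to\exp(1/2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A parity gate makes $\mathbf F$ bijective, so $\chi=0$. For $f_B,f_C,f_D$ we have $\chi\le2n$ by Lemma~\ref{settle}. For $f_A$, arrange the initial bits along the cycles of $i\mapsto i+m\bmod n$, and let $r$ be the longest run of ones on those cycles that contain a zero. If $r\ge1$, then by (\ref{and}) the last transient $1$ occurs at a time in $[(r-1)m,(r-1)m+n)$. Hence $|\chi-rm|\le n$, which also holds for $r=0$.

Since $\Pr(r\ge j)\le n2^{-j}$, the mean of $r$ is at most $\log_2n+O(1)$. For all but $n^{2/3}$ values of $m$, the cycles have length $n/g\ge n^{1/3}$. They then contain at least $n/(2j)$ disjoint blocks of length $j=\lfloor(1-\varepsilon)\log_2n\rfloor$, for any fixed $\varepsilon\in(0,1)$. With probability tending to one, some block consists of ones and no whole cycle does. The mean of $r$ is therefore $(1+o(1))\log_2n$, uniformly in these $m$. As $m$ has mean $n/2$ and $f_A$ has probability $1/5$, (a) follows.

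(b) Clearly $\chi<2^n$. For the lower bound we embed a serial binary counter. Such counters were used by Just and Enciso to construct long attractors \cite{JE}. Ours needs only $O(\sqrt n)$ prescribed initial bits and destroys its own clock on overflow.

Fix $\varepsilon\in(0,1)$, and let $b=\lfloor\sqrt{(1-\varepsilon)n}\rfloor-2$ and $L=b(b+1)$. Label consecutive loop nodes
\[
u_1,\dots,u_b,\quad v_1,\dots,v_{b+1},\quad c,\quad d_1,\dots,d_L .
\]
At least $\varepsilon n$ nodes remain. Let $r$ be the last of them, which precedes $u_1$. All labeled nodes copy their predecessors, except for four gates, whose next states are
\begin{align*}
u_1'&=u_b\,\overline{u_1r}, & v_1'&=v_{b+1}\,\overline{u_bc},\\
c'&=u_bv_{b+1}+c\,d_L, & d_1'&=c\oplus d_L .
\end{align*}
These gates need $2,2,3$ and $1$ chords, and none has a fictitious input. We require the other $e-8$ chords to end among the remaining nodes. Drawing the chords one at a time shows that, for large $n$, a component has this form with probability at least $c_0N^{-8}(\varepsilon/2)^e=2^{-o(n)}$, where $c_0>0$ is absolute.

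Start with $u_1=v_1=c=1$, all other $u_i$ and $v_i$ zero, and $d_2=0$. This has probability $2^{-2b-3}=2^{-o(n)}$. A single $1$ circulates in the ring $u$, so $u_1u_b=0$ at all times and $r$ has no effect. As long as the ring $v$ keeps its $1$, we have $u_bv_{b+1}=1$ exactly at times $t\equiv-1\pmod L$, because $b$ and $b+1$ are coprime.

Read $d_L,\dots,d_1$ at times divisible by $L$ as the binary digits $0,\dots,L-1$ of a number. At step $j$ of each round of $L$ steps, $d_L$ holds digit $j$, and $c$ holds the product of the digits $0,\dots,j-1$. Each round thus adds one to the number and then resets $c$ to $1$.

The $1$ in the ring $v$ is erased at the end of the first round in which the digits $0,\dots,L-2$ are all $1$. After that the ring stays empty, so all earlier states are transient. Digit $L-2$ is initially $0$, so at least $2^{L-2}$ rounds pass before this happens. Therefore
\[
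\langle\chi\rangle\ge2^{L-o(n)}=2^{(1-\varepsilon)n-o(n)},
\]
and $\varepsilon$ is arbitrary.

(c) In the proof of Theorem~\ref{complete}, start the first trajectory from a uniform state and the second from $\mathbf0$. Except with probability $O(1/n)$ there is no coincidence, and $\chi$ is then the length of the first sequence, which has mean $1/a$. In all cases $\chi$ is at most the sum of the two geometric lengths. Hence $\langle\chi\rangle=1/a+o(1)$.
\end{proof}

\section{Discussion}

We obtained asymptotic results for the three quantities simulated in \cite{KS2}. They show that the behavior observed for $n\le18$ does not carry over to large components. High connectivity does eventually remove the entropy, but at $e=10$, where the simulated average is below $1$, the average grows linearly with $n$. At the same excess the average transient time grows as $2^{n-o(n)}$. Adding links can also make freezing less likely.

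The entropy at fixed excess $e\ge2$ is not self-averaging. By Theorem~\ref{ext} and $h\le n\ln2$, a fraction of the components bounded away from zero has entropy of order $n$. By Theorem~\ref{freeze}(a), another such fraction has entropy zero. Lemma~\ref{cell} shows that a module need not be isolated from feedback in order to store an extensive amount of information.

Several questions remain open. We have not optimized the small constant in Theorem~\ref{ext}, and we have no matching upper bound on the dependence on $e$. For a parity gate at $e=1$ the entropy depends on the periods of binary trinomial recurrences \cite{KD}, and we have not determined its leading term. The lower bound in Theorem~\ref{trans}(b) comes from rare components and says nothing about typical transients. The growth of $\langle\chi\rangle$ for $2\le e\le7$, and the freezing probability for $e\to\infty$ with $e=O(n)$, are also undetermined.

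\end{document}
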